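# Global uniqueness of the STCMC foliation in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cederbaum and Sakovich foliated three-dimensional asymptotically flat initial data by spheres of constant spacetime mean curvature (STCMC), and proved uniqueness among a priori centered surfaces. We construct the foliation in every dimension $n\ge3$, under a square-summability condition at the critical decay rate. For positive energy, we prove that every STCMC hypersurface enclosing a large ball is a leaf, provided its normalized area is at most a fixed number $\Lambda<2$. No centering, stability, topological or energy condition is assumed. The constant $2$ is sharp, and the statement can fail for negative energy. The uniqueness theorem is new even for stable constant mean curvature spheres in dimension three.

## 1. Introduction

### Setting

Let $n\ge3$, $m=n-1$ and $\kappa=m|\mathbb S^m|$. Consider an end of a smooth initial data set $(M,g,K)$, identified with the exterior of a ball in $\mathbb R^n$. Only the far region matters, so we extend $g$ and $K$ smoothly to $\mathbb R^n$. Put $r=|x|$, $h=g-\delta$, and
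$$2\mu=\mathrm{Scal}_g-|K|_g^2+(\operatorname{tr}_gK)^2,\qquad J=\operatorname{div}_g\big(K-(\operatorname{tr}_gK)g\big).$$
Let
$$\sigma_j=\sup_{2^j\le r\le2^{j+1}}r^{\frac{n-2}2}\big(|h|+r|\partial h|+r^2|\partial^2h|+r|K|+r^2|\partial K|\big).$$
Our standing hypothesis is
$$\sum_{j\ge0}\sigma_j^2<\infty,\qquad \mu\in L^1,\qquad \mu=o(r^{-n}).\tag{H}$$
The first condition holds if $h=O_2(r^{-\tau})$ and $K=O_1(r^{-\tau-1})$ with $\tau>\frac{n-2}2$. It still holds if $r^{-\tau}$ is replaced by $r^{-\frac{n-2}{2}}(\log r)^{-s}$ with $s>\frac12$. Under (H) the ADM energy
$$E=\frac1{2\kappa}\lim_{R\to\infty}\int_{r=R}(\partial_ih_{ij}-\partial_jh_{ii})\frac{x^j}r$$
exists (see §2).

A *hypersurface* $\Sigma$ is smooth, closed, connected and embedded. It bounds a bounded domain $\Omega\subset\mathbb R^n$, and it *encloses* $B_R=B_R(0)$ if $B_R\subset\Omega$. Let $H$ be its outward mean curvature in $g$, and let $P=\operatorname{tr}_\Sigma K$. It is *STCMC* if $H^2-P^2$ is constant.

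If $\Sigma$ encloses a large ball, then $H>|P|$ at a point farthest from the origin. By connectedness, the STCMC condition then reads
$$H=\sqrt{m^2\lambda^{-2}+P^2}\quad\text{for a constant }\lambda>0.\tag{1.1}$$
For such $\Sigma$, define the inner radius and the normalized area by
$$\rho=\min_\Sigma r,\qquad \Theta(\Sigma)=\frac{|\Sigma|_g}{|\mathbb S^m|\lambda^m}.$$
When $n=3$, we have $\Theta=\frac1{16\pi}\int_\Sigma(H^2-P^2)\,d\mathrm{vol}_g$. So $\Theta\le1$ means that the Hawking energy is nonnegative.

### Best previous results

Cederbaum and Sakovich [CS] constructed the STCMC foliation for $n=3$ and $E\neq0$. They assume $h=O_2(r^{-1/2-\varepsilon})$, $K=O_1(r^{-3/2-\varepsilon})$ and $|\mu|+|J|=O(r^{-3-\varepsilon})$. Their uniqueness theorem holds in an a priori class whose large STCMC members satisfy $\rho\ge c\lambda$ and $\Theta\to1$. Tenan [Te] gave a construction by a flow, and Peñuela Diaz [PD] studied stability of the leaves. See [CM] for a recent survey. I know of no existence theorem in this setting for $n>3$ and $K\ne0$, and of no uniqueness theorem for $K\neq0$ without centering.

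More is known for $K=0$, the constant mean curvature (CMC) case of Huisken and Yau [HY]. Existence for all $\tau>\frac{n-2}2$ is due to Nerz [Ne] for $n=3$, and to Eichmair and Koerber [EK] for all $n$ with three derivatives of decay. For $n=3$, *stable* CMC *spheres* enclosing a large ball are known to be leaves in these cases:

- $g$ is asymptotic to Schwarzschild with positive mass (Qing–Tian [QT]);
- $h=O_4(r^{-1})$ and $E\ne0$ (Ma [Ma1]);
- $h=O_3(r^{-\tau})$ with $\tau>\frac12$, $E>0$ and $\mathrm{Scal}_g\ge0$ [EK].

For $\tau<1$ without the sign condition, [EK] requires the area radius to be less than $\rho^s$ for some $s<1+\frac{3(2\tau-1)}{4(1-\tau)}$. Ma [Ma2] showed that stability cannot simply be dropped.

### New results

**Theorem 1 (existence).** Assume (H) and $E\ne0$. The complement of a compact set is smoothly foliated by spheres $\Sigma_\lambda$, $\lambda>\lambda_0$, satisfying (1.1). As $\lambda\to\infty$, we have $\lambda^{-1}\Sigma_\lambda\to\mathbb S^m$ in $C^1$ and
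$$\Theta(\Sigma_\lambda)=1-(mE+o(1))\lambda^{2-n}.\tag{1.2}$$

**Theorem 2 (global uniqueness).** Assume (H) and $E>0$, and let $\Lambda<2$. There is $R$ such that every STCMC hypersurface that encloses $B_R$ and has $\Theta\le\Lambda$ is one of the leaves $\Sigma_\lambda$.

If $E<0$, the same conclusion holds in either of two situations:

1. $K=O(r^{1-n-\varepsilon})$ for some $\varepsilon>0$;
2. only hypersurfaces with $\rho\ge c_0\lambda$ are considered, for a fixed $c_0>0$.

**Corollary 3.** Assume (H), let $n=3$, and let $R$ be large.

(a) If $E>0$, an STCMC surface enclosing $B_R$ is a leaf if and only if its Hawking energy is nonnegative.

(b) If $K=0$ and $E\ne0$, every volume-preserving stable CMC surface enclosing $B_R$, of any genus, is a leaf.

Part (b) removes both the curvature condition and the pinching condition from the uniqueness theorems of [EK].

**Theorem 4 (sharpness).** For each $n\ge3$, and for each of (a) and (b) below, there are data with
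$$h=O_2(r^{2-n}),\qquad K=O_1(r^{1-n}),\qquad |\mu|+|J|=O(r^{2-2n})$$
containing STCMC spheres $\Sigma_k$ that enclose $B_k$, are not leaves, and satisfy:

(a) $E>0$, $K=0$, $\Theta(\Sigma_k)<2$ and $\Theta(\Sigma_k)\to2$;

(b) $E<0$ and $\Theta(\Sigma_k)\to1$.

Thus Theorem 2 fails for $\Lambda=2$, and its situation 1 fails for $\varepsilon=0$. The examples are not claimed to satisfy an energy condition.

### Method

The difficult regime is $\rho\ll\lambda$. There $P$ can be much larger than $1/\lambda$, and its contribution to the usual flux integral need not be small. Two new ingredients deal with this. The first is a pointwise umbilicity estimate with the full decay rate of the metric, uniform in $\lambda/\rho$ (Proposition 5.2). The second is that, given this estimate, the contribution of $P$ has a sign, which is favorable when $E>0$.

The flux method comes from [HY, QT, Hu], and the reduction in §3 follows [EK]. Section 4 adapts the Montiel–Ros proof of Alexandrov's theorem [MR], in the spirit of [DM, JN]. Lemma 5.1 uses White's blow-up argument [Wh]. The conically supported data in §7 are inspired by [CaS, MT]. We use standard elliptic theory and the basic theory of varifolds [Si].

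## 2. Notation and a flux identity

Apart from $H$ and $P$, all geometric quantities and integrals are Euclidean unless stated otherwise. We assume (H) and $E\neq0$ throughout.

Define positive functions
$$\sigma(r)=2\sum_{j\geq0}\sigma_j\min\{r2^{-j},2^jr^{-1}\}^{1/8},\qquad \omega(r)=r^{1-n/2}\sigma(r).$$
Young's convolution inequality gives $\sum_j\sigma(2^j)^2<\infty$. For $r\ge1$ and $t>0$,
$$|h|+r|\partial h|+r^2|\partial^2h|+r|K|+r^2|\partial K|\le\omega(r),\qquad \sigma(tr)\le\max\{t,t^{-1}\}^{1/8}\sigma(r).\tag{2.1}$$
In particular $\sigma(r)\to0$ as $r\to\infty$, and $\omega(tr)\le t^{-3/8}\omega(r)$ for $t\ge1$.

Let $\mathbb U=\operatorname{div}h-\nabla\operatorname{tr}h$ and $q=\operatorname{div}\mathbb U$. This is the linearized scalar curvature, so $q=2\mu+O(r^{-n}\sigma^2)$. Hence
$$q\in L^1,\qquad q=o(r^{-n}),\qquad\int_{\mathbb R^n}q=2\kappa E.\tag{2.2}$$
By dominated convergence, $\lambda^{-1}\int_{B_{C\lambda}}r|q|\to0$ as $\lambda\to\infty$.

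Let $\Sigma=\partial\Omega$ lie far out, with Euclidean outward normal $N$, shape operator $A=dN$ and mean curvature $\bar H=\operatorname{tr}A$. Given $z\in\mathbb R^n$ and $\lambda>0$, put
$$W=N-\frac{x-z}\lambda,\qquad T=dW=A-\lambda^{-1}I.$$
The tensor $T$ does not depend on $z$. We write $*$ for multilinear expressions whose coefficients are universal smooth functions of $(h,N)$.

The second fundamental form in $g$ is the tangential part of $(g^{ab}N_aN_b)^{-1/2}(A_{ij}-\Gamma_{ij}^kN_k)$. Taking its trace and expanding in $h$ gives
$$2(H-\bar H)=-\mathbb U\cdot N-\operatorname{div}_\Sigma(hN)^\top-\langle h,A\rangle+h*\partial h+h*h*A.\tag{2.3}$$

**Lemma 2.1.** With an error of the form $e=h*\partial h+h*h*A+h*T+\partial h*W$,
$$\int_\Sigma\Big(H-\frac m\lambda\Big)N=\frac1{2\lambda}\int_\Omega(z-x)\,q+\int_\Sigma e.\tag{2.4}$$

*Proof.* Recall that $\int_\Sigma N=\int_\Sigma\bar HN=0$. Fix $a\in\mathbb R^n$, multiply (2.3) by $a\cdot N$, and integrate by parts. The terms linear in $h$ give
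$$\int_\Sigma-(a\cdot N)\,\mathbb U\cdot N+h(N,Aa^\top)-(a\cdot N)\langle h,A\rangle.$$
Put $\ell=a\cdot(x-z)$. Substitute $a\cdot N=\ell/\lambda+a\cdot W$ in the first term and $A=\lambda^{-1}I+T$ in the other two. Up to terms $\partial h*W$ and $h*T$, the result is
$$-\frac1\lambda\int_\Sigma\big(\ell\,\mathbb U-ha+(\operatorname{tr}h)a\big)\cdot N.$$
The vector field in parentheses has divergence $\ell q$. ∎

## 3. Existence and local uniqueness

*Proof of Theorem 1.* **Reduction.** For $\lambda$ large, $|z|\le\lambda/2$, and $u$ small in $W^{2,n}(\mathbb S^m)\subset C^1$, consider
$$\Sigma(z,\lambda,u)=\{z+\lambda(1+u(\vartheta))\vartheta:\vartheta\in\mathbb S^m\},\qquad \mathcal N=\lambda H-\sqrt{m^2+\lambda^2P^2}\in L^n(\mathbb S^m).$$
The map $\mathcal N$ is smooth in $(u,z,\lambda)$, because it is affine in $\nabla^2u$. Write $\mathcal N=\mathcal N_0(u)+\mathcal N_1(u,z,\lambda)$, where
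$$\mathcal N_0(u)=\lambda\bar H-m=-(\Delta+m)u+O(\|u\|^2).$$
Let $\mathsf D$ denote any of $\lambda\partial_{z^i}$ and $\lambda\partial_\lambda$. The data enter $\mathcal N_1$ only through $h$, $\lambda\partial h$ and $\lambda K$. So (2.1) gives
$$\|\mathcal N_1\|+\|\partial_u\mathcal N_1\|+\|\mathsf D\mathcal N_1\|\le C\omega(\lambda).$$

Let $\Pi$ be the projection onto the first spherical harmonics, which form the kernel of $\Delta+m$. By the contraction principle there is $\eta_0>0$ such that, for large $\lambda$, the problem
$$(1-\Pi)\mathcal N=0,\qquad\Pi u=0,\qquad\|u\|_{W^{2,n}}\le\eta_0$$
has a unique solution $u=u_{z,\lambda}$. The equation and its $\mathsf D$-derivative give
$$\|u\|_{W^{2,n}}+\|\mathsf Du\|_{W^{2,n}}\le C\omega(\lambda).\tag{3.1}$$
By elliptic regularity and the implicit function theorem, $u$ is smooth in $(z,\lambda,\vartheta)$.

On this hypersurface $\mathcal N=a\cdot\vartheta$ for some $a\in\mathbb R^n$. Define
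$$F(z,\lambda)=\int_\Sigma\Big(H-\sqrt{m^2\lambda^{-2}+P^2}\Big)N=\frac1\lambda\int_\Sigma(a\cdot\vartheta)N.$$
Since $N$ is uniformly close to $\vartheta$, we have $a\cdot F>0$ unless $a=0$. So (1.1) holds exactly when $F=0$.

**The reduced equation.** We claim that, uniformly for $|z|\le\lambda/2$,
$$F=\kappa E\,\frac z\lambda+G,\qquad|G|+|\mathsf DG|=o(1).\tag{3.2}$$
By (2.1) and (3.1), the quantities $h,\lambda\partial h,\lambda P,W$ and their $\mathsf D$-derivatives are $O(\omega(\lambda))$ in $L^\infty(\mathbb S^m)$. The same holds for $\lambda T$ in $L^n(\mathbb S^m)$. Therefore
$$\int_\Sigma e\qquad\text{and}\qquad\int_\Sigma\Big(\sqrt{m^2\lambda^{-2}+P^2}-\frac m\lambda\Big)N,$$
together with their $\mathsf D$-derivatives, are $O(\lambda^{m-1}\omega(\lambda)^2)=O(\sigma(\lambda)^2)$.

By (2.2), $\int_\Omega q\to2\kappa E$ and $\lambda^{-1}\int_\Omega xq\to0$. Applying $\mathsf D$ to the domain in these integrals produces boundary terms of size $O(\lambda^n\sup_\Sigma|q|)=o(1)$. Now (3.2) follows from (2.4).

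Thus $z\mapsto-\lambda G/(\kappa E)$ is a contraction of $\{|z|\le\lambda/2\}$. So $F(\cdot,\lambda)$ has a unique zero $z(\lambda)$ there. It is smooth in $\lambda$, and $z(\lambda)=o(\lambda)$. Differentiating $\kappa Ez+\lambda G=0$ gives $z'(\lambda)=o(1)$. Let $\Sigma_\lambda$ be the corresponding sphere.

**Foliation.** By (3.1), the map
$$\lambda\vartheta\mapsto\lambda\vartheta+z(\lambda)+\lambda u_{z(\lambda),\lambda}(\vartheta)\vartheta$$
differs from the identity by a term that is $o(r)$ and has derivative $o(1)$. Cutting this term off inside a large ball gives a diffeomorphism of $\mathbb R^n$. Hence the $\Sigma_\lambda$ foliate the complement of a compact set.

**Area.** On $\Sigma_\lambda$ we have $\lambda(H-\bar H)=(\Delta+m)u+O(\omega^2)$ in $L^n(\mathbb S^m)$, and $|\Sigma_\lambda|=\lambda^m\big(|\mathbb S^m|+m\int u+O(\omega^2)\big)$. Combining these with the integral of (2.3),
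$$|\Sigma_\lambda|-|\mathbb S^m|\lambda^m=\lambda\int_{\Sigma_\lambda}(H-\bar H)+o(\lambda)=-\kappa E\lambda-\frac12\int_{\Sigma_\lambda}\operatorname{tr}_\Sigma h+o(\lambda).$$
Since $|\Sigma_\lambda|_g=|\Sigma_\lambda|+\frac12\int\operatorname{tr}_\Sigma h+o(\lambda)$, this proves (1.2). ∎

**Lemma 3.1.** Suppose $\Sigma_k$ satisfies (1.1) with $\lambda_k\to\infty$, and $\lambda_k^{-1}\Sigma_k\to\mathbb S^m$ in $C^2$. Then $\Sigma_k=\Sigma_{\lambda_k}$ for large $k$.

*Proof.* Fix a small $t>0$. For $|\zeta|\le t$, write $\lambda_k^{-1}\Sigma_k$ as the radial graph about $\zeta$ of a function $1+u_{k,\zeta}$. As $k\to\infty$, $u_{k,\zeta}$ converges in $C^2$, uniformly in $\zeta$, to a function of the form $-\zeta\cdot\vartheta+O(|\zeta|^2)$. By degree theory, for large $k$ there is $\zeta$ with $\Pi u_{k,\zeta}=0$. If $t$ is small, then also $\|u_{k,\zeta}\|_{W^{2,n}}\le\eta_0$. The uniqueness of $u_{z,\lambda}$ and of $z(\lambda)$ gives the claim. ∎

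## 4. Convergence to a single sphere

Let $\Sigma$ satisfy (1.1) and enclose a large ball. Then
$$0\le H-m/\lambda\le|P|\le C\omega(r)/r.\tag{4.1}$$
Put $\theta(p,t)=|\Sigma\cap B_t(p)|/(\alpha_mt^m)$, where $\alpha_m$ is the volume of the unit $m$-ball.

**Lemma 4.1.** There are $c,C>0$ such that, for $0<s\le t\le c\lambda$,
$$\theta(p,s)\le e^{C\omega(\rho)+Ct/\lambda}\,\theta(p,t)$$
in each of two cases: $p=0$; or $p\in\Sigma$ and $t\le|p|/2$.

*Proof.* Let $g_0$ be the constant metric $\delta$ in the first case and $g(p)$ in the second. Let $\ell=|x-p|_{g_0}$. On the relevant part of $\Sigma$ we have $|g-g_0|+\ell|\partial g|+\ell H\le\gamma(\ell)$, where, respectively,
$$\gamma(s)=C\omega(\max\{s,\rho\})+\frac{Cs}\lambda,\qquad\gamma(s)=Cs\Big(\frac{\omega(\rho)}{|p|}+\frac1\lambda\Big).$$
This is small if $c$ is small and $\rho$ is large.

We now compute in the metric $g$. The field $X=x-p$ satisfies $\operatorname{div}_\Sigma X^\top=m+O(\gamma)$ and $|X|\le(1+C\gamma)\ell$. Also $|\nabla\ell|\le1+C\gamma$. Consider the nondecreasing function $M(s)=\int_{\Sigma\cap\{\ell<s\}}\operatorname{div}_\Sigma X^\top$. The divergence theorem and the coarea formula give, for a.e. $s$,
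$$M(s)\le(1+C\gamma(s))\,s\,|\Sigma\cap\{\ell=s\}|,\qquad M'(s)\ge(m-C\gamma(s))\,|\Sigma\cap\{\ell=s\}|.$$
So $(\log M)'\ge(m-C\gamma)/s$ wherever $M>0$. Integrate this from $s$ to $t$; in the first case we may assume $s>\rho$. In both cases the integral of $\gamma(s)/s$ is at most $C\omega(\rho)+Ct/\lambda$. Passing from $M/m$ to Euclidean area, and from $g_0$-balls to Euclidean balls, costs another factor of the stated form. ∎

There are two consequences:
$$\theta(0,t)\le C\,\Theta(\Sigma)\quad(t>0),\qquad\qquad\theta(p,t)\ge C^{-1}\quad(p\in\Sigma,\ t\le c\lambda).\tag{4.2}$$
The first is immediate for $t\ge c\lambda$, and follows from the lemma for smaller $t$. For the second, if $t\le4|p|$, use $\theta(p,t)\ge8^{-m}\theta(p,t/8)$ and $\theta(p,0^+)=1$. If $t>4|p|$, use
$$\theta(p,|p|/2)\le C\theta(0,2|p|)\le C'\theta(0,t/2)\le C''\theta(p,t).$$

**The sequence.** From here through the proof of Theorem 2, $\Sigma_k=\partial\Omega_k$ are STCMC hypersurfaces enclosing $B_{\rho_k}$, with inner radii $\rho_k\to\infty$ and $\Theta(\Sigma_k)\le\Lambda<2$. We pass to subsequences freely. Constants do not depend on $k$.

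By (4.2) and the area bound, only boundedly many disjoint balls of radius $c\lambda_k$ can have their centers on $\Sigma_k$. Since $\Sigma_k$ is connected and encloses the origin,
$$\Sigma_k\subset B_{C\lambda_k}.$$
In particular $\lambda_k\to\infty$.

We rescale by $y=x/s_k$ in two ways: $s_k=\lambda_k$, or $s_k=|p_k|=o(\lambda_k)$ with $p_k\in\Sigma_k$. Let $X\in C_c^1(\mathbb R^n;\mathbb R^n)$. On the rescaled hypersurfaces, the first variation formula in $g$, (2.1) and (4.1) give
$$\Big|\int\operatorname{div}_\Sigma X-\frac{ms_k}{\lambda_k}\int X\cdot N\Big|\le C\omega(\rho_k)\int\Big(|DX|+|X|+\frac{|X|}{|y|}\Big)\longrightarrow0.\tag{4.3}$$
Here the integral of $|X|/|y|$ is bounded by (4.2), because $m\ge2$.

So the rescaled hypersurfaces converge to a varifold $V$ with bounded mean curvature on all of $\mathbb R^n$. It is stationary in the second scaling. By (4.2), they also converge locally in Hausdorff distance to $S=\operatorname{spt}\|V\|$, and $V$ has a positive lower density bound on $S$. Thus $S$ is Lebesgue null. By Allard's rectifiability theorem and the monotonicity formula, $V$ is rectifiable and has at each point of $S$ a nonzero stationary rectifiable tangent cone [Si, §42].

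**Proposition 4.2.** In the scaling $s_k=\lambda_k$, the limit $V$ is a unit sphere $\partial B_1(\xi)$ with multiplicity one.

*Proof.* In this proof $\Sigma_k$ and $\Omega_k$ denote the rescaled sets. After passing to a subsequence, each component of $\mathbb R^n\setminus S$ has all its compact subsets eventually inside $\Omega_k$, or all eventually outside. Let $U$ be the union of the components of the first kind. Then $U$ is bounded and $\Omega_k\to U$ in $L^1$. Taking $X=y$ on a large ball in (4.3) gives
$$0<\mathbf M:=\|V\|(\mathbb R^n)=n|U|\le\Lambda|\mathbb S^m|.\tag{4.4}$$
Let $\phi=\operatorname{dist}(\cdot,S)$, regarded as a function on $U$. Call $y\in U$ *good* if no shortest segment from $y$ to $S$ contains $0$.

*Step 1: almost every point of $U$ is good.* Let $y\ne0$ be a point that is not good. If $0\notin S$, then $0$ is interior to a shortest segment. So $0$ has a unique nearest point $p\in S$, and $y$ lies on the line $\mathbb Rp$.

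If $0\in S$, fix a tangent cone of $V$ at $0$. Since $S$ avoids $B_{|y|}(y)$, the cone lies in $\{x\cdot y\le0\}$. Testing its stationarity with $\chi(|x|)y$, for nonincreasing cutoffs $\chi$, gives $\int\chi'(|x|)\,x\cdot y/|x|=0$. So the cone lies in $y^\perp$. Being $m$-dimensional, it determines the line $\mathbb Ry$. In both cases all points that are not good lie on one line.

*Step 2: a Heintze–Karcher inequality.* Let $F\subset S$ be compact and $0\le a<b\le\infty$. Let $Y\subset\{a<\phi<b\}$ be measurable, and suppose all nearest points of all points of $Y$ lie in $F$. We claim that
$$|Y|\le\|V\|(F)\int_a^b(1-t)_+^m\,dt.\tag{4.5}$$
By Step 1 and inner regularity, we may assume that $Y$ is compact and consists of good points.

Cut $h$ off between the radii $\rho_k/4$ and $\rho_k/2$, and rescale. This does not change the metric near $\Sigma_k$. The resulting metrics $g_k$ converge to $\delta$ uniformly on $\mathbb R^n$ and in $C^2_{\rm loc}(\mathbb R^n\setminus\{0\})$. So shortest $g_k$-geodesics from points of $Y$ to $\Sigma_k$ subconverge to shortest segments from points of $Y$ to $S$. For large $k$, these geodesics therefore avoid a fixed ball about $0$, have bounded lengths lying in $(a,b)$, and end in any prescribed compact neighborhood $F'$ of $F$.

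Along them $\mathrm{Ric}_{g_k}\to0$ uniformly. Let $f^m$ be the Jacobian of the inward normal exponential map along one of them. Up to the first focal point, the Riccati inequality gives
$$f''\le-\tfrac1m\mathrm{Ric}_{g_k}(\partial_t,\partial_t)f,\qquad f(0)=1,\qquad f'(0)=-H/m\le-1.$$
Hence $f\le(1-t)_++o(1)$. The area formula yields $|Y|\le\limsup_k|\Sigma_k\cap F'|\int_a^b(1-t)^m_+\,dt$. Letting $F'$ shrink to $F$ proves (4.5).

*Step 3: rigidity.* Let $0<t\le1$. By (4.4) and (4.5) with $F=S$,
$$|\{\phi<t\}|\le|U|\big(1-(1-t)^n\big),\qquad|\{\phi>t\}|\le|U|(1-t)^n.$$
Level sets of $\phi$ are null, since $|\nabla\phi|=1$ a.e. So both inequalities are equalities, and $\max\phi=1$.

Suppose the maximum were attained at two points. For $t$ near $1$, the set $\{\phi>t\}$ would contain two disjoint balls of radius $1-t$. This gives $|U|\ge2|B_1|$, hence $\mathbf M\geq 2|\mathbb S^m|$, contradicting (4.4). So the maximum is attained at a single point $\xi$.

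For $t<1$, let $F_t\subset S$ be the compact set of nearest points of points of $\{\phi\ge t\}$. Applying (4.5) to $Y=\{\phi>t\}$ gives $\|V\|(F_t)\ge\mathbf M$, so $F_t=S$. Letting $t\to1$ gives $S\subset\partial B_1(\xi)$.

Since $\mathbb R^n\setminus S$ has a bounded component, $S=\partial B_1(\xi)$ and $U=B_1(\xi)$. Lower semicontinuity of perimeter gives $\|V\|\ge\mathcal H^m|_S$. Equality holds because $\mathbf M=n|U|=|\mathbb S^m|$. ∎

The limit sphere may still pass through the origin. The next section provides estimates that remain valid there.

## 5. Curvature estimates

**Lemma 5.1.** We have $r|A|\le C$ on $\Sigma_k$. Moreover:

(i) After scaling by $|p|^{-1}$, a neighborhood in $\Sigma_k$ of any point $p$ is a graph over a tangent disc of fixed radius, with uniformly bounded $C^{2,1/2}$ norm.

(ii) In both scalings, the convergence to $S$ is in $C^2_{\rm loc}(\mathbb R^n\setminus\{0\})$, with multiplicity one. In the second scaling, $S$ is a hyperplane.

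*Proof.* We first show that
$$\limsup_k\theta(p_k,t_k)\le1\qquad\text{whenever }p_k\in\Sigma_k\text{ and }t_k=o(|p_k|).\tag{5.1}$$
If $|p_k|/\lambda_k$ is bounded below, use Lemma 4.1 to compare with $\theta(p_k,\eta\lambda_k)$. Then apply Proposition 4.2 and let $\eta\to0$.

If $|p_k|=o(\lambda_k)$, let $V$ be the stationary limit at scale $|p_k|$. Comparing $\theta(0,L|p_k|)$ with $\theta(0,\eta\lambda_k)$ in the same way gives $\|V\|(B_L)\le\alpha_mL^m$ for all $L$. By Euclidean monotonicity, all density ratios of $V$, about any center, are at most $1$. So $\limsup\theta(p_k,|p_k|/2)\le1$, and Lemma 4.1 gives (5.1).

Next, rescale a neighborhood of $p\in\Sigma_k$ by $t^{-1}$, where $t\le|p|$, and suppose the rescaled $|A|$ is bounded there. Then the local graph functions are bounded in $C^{1,1}$. For them, (1.1) is a uniformly elliptic equation with uniformly Lipschitz coefficients and right-hand side. This uses (2.1) and the fact that $s\mapsto\sqrt{a^2+s^2}$ is $1$-Lipschitz for every $a$. Schauder theory then gives $C^{2,1/2}$ bounds.

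Suppose $\max r|A|\to\infty$, with the maximum attained at $p_k$. Put $t_k=|A(p_k)|^{-1}=o(|p_k|)$. The hypersurfaces $(\Sigma_k-p_k)/t_k$ have curvature at most $2$ on balls exhausting $\mathbb R^n$. They subconverge in $C^2_{\rm loc}$ to a properly immersed minimal submanifold through $0$ with $|A(0)|=1$. By (5.1), its density ratios about $0$ are at most $1$. By monotonicity it is a hyperplane, a contradiction. This proves the curvature bound and (i).

Part (ii) for the first scaling now follows from Proposition 4.2. In the second scaling, $V$ is a finite sum of $C^2$ graphs near $p=\lim p_k/|p_k|$, and all its density ratios are at most $1$. So it is a cone with vertex $p$ that is regular and of density one at $p$. It is therefore a hyperplane of multiplicity one. ∎

**Proposition 5.2.** There are points $z_k$ with $z_k/\lambda_k\to\xi$ such that, on $\Sigma_k$,
$$|T|=|A-\lambda_k^{-1}I|\le C\,\frac{\omega(r)}r,\qquad|W|=\Big|N-\frac{x-z_k}{\lambda_k}\Big|\le C\omega(r).$$

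*Proof. Step 1: a local estimate.* Work in the rescaled graph $v$ over a disc $D$ at $p$ given by Lemma 5.1(i), with $N(p)$ pointing upward. Let $\ell=\lambda_k/|p|\ge C^{-1}$. In rescaled quantities,
$$\operatorname{tr}T=(\bar H-H)+\Big(\sqrt{m^2\ell^{-2}+P^2}-m\ell^{-1}\Big).$$
By (2.1), (2.3) and the Lipschitz property just used,
$$\|\operatorname{tr}T\|_{C^{1/2}(D)}\le C\omega(|p|).\tag{5.2}$$

Shrinking $D$ by a fixed factor, let $v_0$ be the graph over $D$ of the sphere of radius $\ell$ through $p$ with outward normal $N(p)$. Put $\mathbf n(\zeta)=-\zeta/\sqrt{1+|\zeta|^2}$. The horizontal part of $W-W(p)$ is $\mathbf n(\nabla v)-\mathbf n(\nabla v_0)$, and its derivative is the matrix of $T$ in graph coordinates. Hence $\|v-v_0\|_{C^1(D)}\le C\sup_D|T|$. Also,
$$\operatorname{div}\big(\mathbf n(\nabla v)-\mathbf n(\nabla v_0)\big)=\operatorname{tr}T.$$
This is a linear uniformly elliptic equation for $v-v_0$, with coefficients bounded in $C^{1,1/2}$. Schauder estimates give
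$$\|T\|_{C^{1/2}(\frac12D)}\le C\Big(\sup_D|T|+\omega(|p|)\Big).\tag{5.3}$$

*Step 2: blow-up.* Suppose that $\max_{\Sigma_k}r|T|/\omega(r)\to\infty$, with the maximum attained at $p_k$. Use the first scaling if $|p_k|/\lambda_k$ is bounded below, and the second scaling $s_k=|p_k|$ if $|p_k|=o(\lambda_k)$. Put $\hat T_k=T/|T(p_k)|$ and $\beta_\pm=\frac n2\pm\frac18$. Note that
$$1<\beta_-<\beta_+<m.$$
By (2.1) and the choice of $p_k$,
$$|\hat T_k|\le\max\{t^{-\beta_+},t^{-\beta_-}\},\qquad t=r/|p_k|.$$

By (5.2), (5.3) and Lemma 5.1(ii), $\hat T_k$ converges locally uniformly on $S\setminus\{0\}$ to a tangential, symmetric, trace-free tensor $T_\infty$. It has norm $1$ at $\lim p_k/s_k$.

Each $\hat T_k$ is the differential of a constant multiple of $W$, and $S\setminus\{0\}$ is connected. Hence $T_\infty=dZ$ for a $C^1$ map $Z:S\setminus\{0\}\to\mathbb R^n$. If $0\in S$, integration gives $|Z|\le C|y|^{1-\beta_+}$ near $0$, so
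$$\frac1t\int_{S\cap B_t}|Z|\le Ct^{m-\beta_+}\longrightarrow0\qquad(t\to0).\tag{5.4}$$
By (5.4) and a cutoff argument, any homogeneous first-order linear equation with smooth coefficients that $Z$ satisfies on $S\setminus\{0\}$ holds distributionally on $S$.

If $S$ is a hyperplane, the tangential part of $Z$ is curl-free and divergence-free. So it is harmonic on all of $S$. Its derivative $T_\infty$ tends to $0$ at infinity, and hence vanishes.

If $S$ is the unit sphere, put $w=Z\cdot N$. Then $\nabla w=Z^\top$ and $\nabla Z^\top+wI=T_\infty$. Taking the trace gives $\Delta w+mw=0$ distributionally on $S$. So $w$ is a first spherical harmonic, and $T_\infty=\nabla^2w+wI=0$.

Both cases are contradictions. This proves the bound for $T$.

*Step 3: integration.* There is a small $\eta>0$ with the following property for large $k$. Every $p\in\Sigma_k$ with $|p|\le\eta\lambda_k$ can be joined to a point with $r=2|p|$ by a path in $\Sigma_k\cap\{r\ge|p|/2\}$ of length at most $3|p|$. Indeed, otherwise there would be counterexamples with $|p_k|=o(\lambda_k)$, contradicting the convergence to a hyperplane in Lemma 5.1(ii).

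Since $dW=T$, the change of $W$ along such a path is at most $C\omega(|p|)$. Iterating, we reach $\{r\ge\eta\lambda_k\}$ with total change at most $C\sum_{j\geq0}\omega(2^j|p|)\le C\omega(|p|)$.

By the convergence to the sphere, any two points of $\Sigma_k\cap\{r\ge\eta\lambda_k\}$ are joined in $\Sigma_k\cap\{r\ge\eta\lambda_k/2\}$ by a path of length at most $C\lambda_k$. So $W$ oscillates by at most $C\omega(\lambda_k)$ on that set.

Choose $z_k$ so that $W$ vanishes at a point of $\Sigma_k$ farthest from the origin. Then $z_k/\lambda_k\to\xi$ and $|W|\le C\omega(r)$. ∎

## 6. Global uniqueness

*Proof of Theorem 2.* If the theorem fails, there is a sequence $\Sigma_k$ as in §4, none of which is a leaf. Apply Lemma 2.1 with the points $z_k$ of Proposition 5.2. Then $|e|\le C\omega^2/r=Cr^{-m}\sigma^2$. By (4.2),
$$\int_{\Sigma_k}|e|\le C\sum_{2^{j+1}\ge\rho_k}\sigma(2^j)^2\longrightarrow0.$$
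Since $B_{\rho_k}\subset\Omega_k\subset B_{C\lambda_k}$, equations (2.2) and (2.4) give
$$\int_{\Sigma_k}\Big(H-\frac m{\lambda_k}\Big)N\longrightarrow\kappa E\,\xi.\tag{6.1}$$
Also $0\le H-m/\lambda_k\le\lambda_kP^2/(2m)$. So for each fixed $\eta>0$,
$$\int_{\Sigma_k\cap\{r\ge\eta\lambda_k\}}\Big(H-\frac m{\lambda_k}\Big)\le C_\eta\,\sigma(\lambda_k)^2\longrightarrow0.\tag{6.2}$$

Suppose $E>0$ and $\xi\ne0$. On $\Sigma_k\cap\{r\le|\xi|\lambda_k/2\}$, Proposition 5.2 gives, uniformly,
$$N\cdot\xi=\frac{x\cdot\xi}{\lambda_k}-|\xi|^2+o(1)\le-\frac{|\xi|^2}2+o(1).$$
Hence $(H-m/\lambda_k)\,N\cdot\xi\le0$ there for large $k$. Together with (6.1) and (6.2), this gives $\kappa E|\xi|^2\le0$, a contradiction. So $\xi=0$.

Now suppose $E<0$. In situation 1, (4.1) and (4.2) bound the left side of (6.1) by $\int|P|\le C\rho_k^{-\varepsilon}$. In situation 2, it tends to zero by (6.2). Again $\xi=0$.

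In every case the limit sphere is $\mathbb S^m$, which avoids the origin. Hausdorff convergence and Lemma 5.1(ii) give $\lambda_k^{-1}\Sigma_k\to\mathbb S^m$ in $C^2$. By Lemma 3.1, $\Sigma_k$ is a leaf for large $k$, a contradiction. ∎

*Proof of Corollary 3.* Part (a) follows from Theorem 2 with $\Lambda=1$ and from (1.2).

For (b), we recall the argument of Christodoulou and Yau [CY], with integrals taken in $g$. A closed oriented surface of genus $\gamma$ has a nonconstant conformal map to $\mathbb S^2$ of degree at most $(\gamma+3)/2$. After a Möbius transformation, its components have mean zero. Using them in the stability inequality gives
$$\int_\Sigma\big(|A_g|^2+\mathrm{Ric}(\nu,\nu)\big)\le4\pi(\gamma+3),$$
where $A_g$ and $\nu$ are the second fundamental form and unit normal in $g$. The Gauss equation and the Gauss–Bonnet theorem then give
$$\int_\Sigma\Big(H^2+\frac23\mathrm{Scal}_g\Big)\le\frac{64\pi}3.$$
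By (H) and the first bound in (4.2), $\int_\Sigma|\mathrm{Scal}_g|\le C\Theta/\rho$. So $\Theta\le\frac43+C\Theta/\rho$, and $\Theta\le\frac32$ when $\rho$ is large. Theorem 2 applies for either sign of $E$, since $K=0$. ∎

## 7. Proof of Theorem 4

Let $\chi\in C^\infty(\mathbb S^m)$ depend only on $\vartheta_n$ and be supported in $\{\vartheta_n<-\frac12\}$. For large $r$, with $\vartheta=x/r$, put
$$h=\chi(\vartheta)\,r^{2-n}\Big(\vartheta\otimes\vartheta-\frac1m\delta\Big).$$
Then $h-(\operatorname{tr}h)\delta=\chi r^{-n}x\otimes x$. Hence $\mathbb U=\chi r^{-n}x$ and $q=0$ for large $r$. It follows that
$$\mathrm{Scal}_g=O(r^{2-2n}),\qquad2\kappa E=\int_{\mathbb S^m}\chi.$$

We correct curvatures by two local modifications near a hypersurface $\Sigma$.

- If $\psi=0$ on $\Sigma$, replacing $g$ by $e^{2\psi}g$ adds $m\,\partial_\nu\psi$ to $H$, where $\nu$ is the $g$-unit normal. It leaves $P$ and the induced metric unchanged. Taking $\psi$ to be a suitable function times the signed distance to $\Sigma$, we can prescribe $\partial_\nu\psi$.
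- Replacing $K$ by $K+fg$ adds $mf$ to $P$.

We make these modifications in a sequence of widely separated annuli. They do not change $E$, which can be computed on spheres between the annuli.

### (a) Two bubbles

Take $\chi\ge0$, $\chi\not\equiv0$ and $K=0$, so that $E>0$. Fix a large $\lambda$. By the uniqueness statements in §3, the leaf $\Sigma_\lambda$ is rotationally symmetric about the $x_n$-axis. Its part in $\{x_n>-\lambda/4\}$ lies in the flat region.

Let $\varrho$ be the distance to the axis and $N_\varrho=N\cdot\nabla\varrho$. A rotational Euclidean hypersurface with mean curvature $m/\lambda$ has the first integral
$$\varrho^{m-1}N_\varrho-\varrho^m/\lambda=t.$$
Our part of $\Sigma_\lambda$ meets the axis, so $t=0$. It is therefore umbilic, and lies on a round sphere $S_0$ of radius $\lambda$ with center $o(\lambda)$. Let $S_1=S_0+2\lambda e_n$.

Small values $t>0$ give the embedded Delaunay unduloids (see [HsY] for all dimensions). Place a widest cross-section at the height of the equator of $S_0$. As $t\to0$, the unduloids converge to the chain of tangent spheres $S_0+2j\lambda e_n$, $j\in\mathbb Z$. The convergence is smooth away from the points of tangency, and no area concentrates at those points.

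Using fixed cutoff functions, interpolate from $\Sigma_\lambda$ to the unduloid in a band about the equator of $S_0$. Interpolate from the unduloid to $S_1$ in a band about the equator of $S_1$. The result is an embedded sphere $\Sigma_{\lambda,t}\subset\{\lambda/2<r<4\lambda\}$ enclosing $B_{\lambda/2}$.

On this sphere, $H-m/\lambda$ is supported in the two bands and tends to $0$ in $C^\infty$ as $t\to0$. A conformal modification supported in the same annulus makes $H\equiv m/\lambda$, with $\psi\to0$ in $C^\infty$. By (1.2),
$$\lim_{t\to0}\Theta(\Sigma_{\lambda,t})=\Theta(\Sigma_\lambda)+1<2.$$

Do this for $\lambda_k=10^{k+k_0}$, with $k_0$ large. Choose $t_k$ so small that $\|\psi_k\|_{C^2}\le e^{-\lambda_k}$, that $\Theta(\Sigma_{\lambda_k,t_k})<2$, and that $\Theta(\Sigma_{\lambda_k,t_k})\to2$. The modified metric has the required decay. Its leaves have $\Theta\to1$, so after discarding finitely many terms these spheres are not leaves.

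### (b) Negative energy

Take $\chi=-2\beta^2$, with $\beta\ge0$ smooth and $\beta\not\equiv0$, so that $E<0$. Put
$$b=\beta(\vartheta)\,|x_n|^{1/2}r^{-n/2},\qquad\pi=b^2\,\frac{x\otimes x}{x_n^2},$$
and define $K$ for large $r$ by $(\operatorname{tr}K)\delta-K=\pi$. The tensor $\pi$ is a function of $\vartheta$ times $r^{-n-1}x\otimes x$, so it is divergence-free. Hence $K=O_1(r^{1-n})$ and $|\mu|+|J|=O(r^{2-2n})$. Below, $h$, $K$ and $b$ denote these homogeneous expressions.

On the plane $\{x_n=-1\}$ with normal $N=-e_n$, we have
$$-\tfrac12\mathbb U\cdot N=b^2=\pi(N,N).$$
On this plane $(hN)^\top$ is a radial, compactly supported vector field. So $(hN)^\top=-2\nabla v$ for a smooth function $v$ on $\mathbb R^m$ supported in $\{|x'|<2\}$.

For large $L$, put $\varepsilon=L^{2-n}$ and rescale by $y=x/L$. The data become $(\delta+\varepsilon h,\varepsilon K)$. Take the round sphere of radius $\varepsilon^{-3}$ with lowest point $-e_n$, and displace its lower half by $-\varepsilon v(y')e_n$. Call the result $\Sigma$.

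Outside the lower patch $\{|y'|\le2\}$, the hypersurface $\Sigma$ is round and lies where $h$, $K$ and $b$ vanish. On the patch, (2.3) gives, in every $C^j$ norm,
$$H=-\varepsilon\Delta v+\varepsilon(b^2+\Delta v)+O(\varepsilon^2)=\varepsilon b^2+O(\varepsilon^2),\qquad P=\varepsilon b^2+O(\varepsilon^2).$$

Consider the smooth functions
$$H_*=m\varepsilon^3+\varepsilon b^2,\qquad P_*=\varepsilon b\sqrt{b^2+2m\varepsilon^2}$$
on $\Sigma$. They satisfy $H_*^2-P_*^2=m^2\varepsilon^6$, and they agree with $H$ and $P$ outside the patch. We have $\|H_*-H\|_{C^2}=O(\varepsilon^2)$. For $a>0$, the derivative of $s\mapsto s\sqrt{s^2+a^2}-s^2$ on $s\ge0$ lies in $[0,a]$. So also $\|P_*-P\|_{C^1}=O(\varepsilon^2)$.

The two modifications therefore achieve $H=H_*$ and $P=P_*$, with $\psi$ and $f$ supported in $\{\frac12<|y|<3\}$ and $\|\psi\|_{C^2}+\|f\|_{C^1}=O(\varepsilon^2)$. In the original scale they change $\mu$ and $J$ by $O(\varepsilon^2L^{-2})=O(r^{2-2n})$, and they preserve the decay of $h$ and $K$.

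In the original scale, $\Sigma$ is now an STCMC sphere with
$$\lambda=L\varepsilon^{-3},\qquad\rho=(1+o(1))L,\qquad\Theta=1+o(1).$$
Do this for a sequence $L_k$ with $L_1$ large and $L_{k+1}>10\lambda_k$, so that the modifications do not interfere. Since $\rho_k/\lambda_k\to0$, these spheres are not leaves. ∎
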